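\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cC}{\mathcal C}
\newcommand{\cQ}{\mathcal Q}

\title{Uniqueness and central limit theorem for the MCD estimators\\
at log-concave and $s$-concave distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The central limit theorem of Cator and Lopuha\"a for the minimum covariance
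determinant estimators assumes that the MCD functional is unique and that a
certain derivative is non-singular. We remove both assumptions for all
densities $f$ on $\R^k$ such that $f^{-1/(k+2)}$ is convex, and in particular
for all log-concave densities. No symmetry is required. The only exception
occurs when the minimizing ellipsoid fits inside the set of modes, and there
the assumptions fail. Our limit theorem holds simultaneously for all fixed
points of the concentration algorithm, and it covers densities that jump across
the minimizing ellipsoid. Convex level sets alone do not imply uniqueness, but
they suffice under an irreducible group of symmetries.
\end{abstract}

\section{Introduction}

Let $X_1,\dots,X_n$ be independent with distribution $P$ on $\R^k$, fix
$0<\gamma<1$, and put $h_n=\lceil n\gamma\rceil$. A subsample $S$ of $h_n$
points has mean and covariance matrix
\[
\widehat T_n(S)=\frac1{h_n}\sum_{X_i\in S}X_i,\qquad
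\widehat C_n(S)=\frac1{h_n}\sum_{X_i\in S}
(X_i-\widehat T_n(S))(X_i-\widehat T_n(S))^\top .
\]
Rousseeuw's minimum covariance determinant (MCD) estimator \cite{R} is the pair
that belongs to a subsample with the smallest $\det\widehat C_n(S)$. A complete
search is rarely feasible. In practice one iterates the concentration step of
\cite{RV}, which replaces $S$ by the $h_n$ points with the smallest Mahalanobis
distances relative to $S$. The result is a fixed point of this step, which need
not be the MCD estimator.

At unimodal elliptical densities, Butler, Davies and Jhun \cite{BDJ} proved
uniqueness of the MCD functional and asymptotic normality of the location
estimator, and Croux and Haesbroeck \cite{CH} computed the influence function.
Cator and Lopuha\"a \cite[Theorem 5.1]{CL} obtained a central limit theorem for
location and scatter at general distributions. It has two substantial
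hypotheses: the MCD functional must be unique, and the expected score $\Lambda$
must have a non-singular derivative there. In \cite{CL2} they computed this
derivative and, still assuming uniqueness, gave sufficient conditions for
non-singularity under reflection symmetry, which they verified in the
elliptical case. As far as we know, the two hypotheses have not been established
for any general class of asymmetric multivariate distributions. Uniqueness is
left open in \cite[Section 2.1]{CL} even for independent, identically
distributed symmetric components. For $S$- and $M$-functionals, uniqueness in
certain symmetric non-elliptical models is due to Tatsuoka and Tyler \cite{TT}.

We dispose of both hypotheses whenever $P$ has a density $f$ such that
$f^{-1/(k+2)}$ is convex. There is an explicit threshold $\gamma_*$, which is
zero if $f$ has a single mode. For $\gamma\le\gamma_*$ the hypotheses of
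\cite{CL} fail. For $\gamma>\gamma_*$ the estimating equations have exactly one
solution, and we obtain the limit distribution without further conditions. It is
normal unless $f$ jumps across a part of the minimizing ellipsoid's boundary
that has positive area. Moreover, all fixed points of the concentration step
agree up to $o_{\mathbb P}(n^{-1/2})$. Thus one run of the algorithm, from any
starting value, is asymptotically equivalent to the exact MCD estimator.

It is natural to ask for the same result at all densities with convex level
sets. We show that this is false in every dimension $k\ge2$. Under an
irreducible group of symmetries, however, uniqueness and non-singularity do
hold for such densities, whatever their tails. We have not been able to decide
whether, without symmetry, the exponent $k+2$ can be lowered to $k$.

The main tool is a sharp variance inequality on the sphere, related to the
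(B)-theorem of convex geometry. The scheme of combining Bochner's identity with
a Poincar\'e inequality for derivatives is due to Cordero-Erausquin, Fradelizi
and Maurey \cite{CFM}. Cordero-Erausquin and Rotem \cite{CR} extended it from
Gaussian to rotationally invariant weights. For even log-concave $f$, their
work essentially contains the non-strict form of our inequality for quadratic
forms. Paouris and Pathak \cite{PP} removed the symmetry assumption for the
Gaussian weight. We also use a weighted Reilly formula for harmonic functions,
as in Xia and Xiong \cite{XX}, and the method behind the dimensional
Brascamp--Lieb inequalities \cite{BL,N}. The new ingredient that allows heavy
tails is Proposition \ref{prop:div}. Its proof uses a degenerating metric, an
idea taken from the approximation of Knothe's map in \cite{CGS}.

Section \ref{sec:def} contains definitions and examples, and Section
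\ref{sec:ineq} the variance inequality. Uniqueness is treated in Section
\ref{sec:unique} and the limit theorems in Section \ref{sec:an}. The proofs are
collected in the Appendix.

\section{Definition}\label{sec:def}

Throughout, $P$ has a density $f$. For measurable $\phi:\R^k\to[0,1]$ with
$\int\phi\,dP\ge\gamma$ and $\int|x|^2\phi\,dP<\infty$, let $T(\phi)$ and
$C(\phi)$ be the mean and covariance matrix of the probability measure
proportional to $\phi\,dP$. We call $(T(\phi),C(\phi))$ a \emph{trimmed pair}.
An \emph{MCD functional} is a trimmed pair $(\mu_0,\Sigma_0)$ with minimal
determinant. Write
\[
E(m,\Sigma,r)=\{x:(x-m)^\top\Sigma^{-1}(x-m)\le r^2\}.
\]
By Theorems 3.1 and 3.2 of \cite{CL}, an MCD functional exists, and it is
obtained from the indicator of an ellipsoid $E_0=E(\mu_0,\Sigma_0,\rho_0)$ of
mass $\gamma$. For $\theta=(m,G,r)$, with $G$ symmetric positive definite and
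$r>0$, put $z=G^{-1}(x-m)$ and
\[
\Psi(x,\theta)=\bigl(\one_{\{|z|\le r\}}z,\ \one_{\{|z|\le r\}}(zz^\top-I),\
\one_{\{|z|\le r\}}-\gamma\bigr),\qquad
\Lambda(\theta)=\int\Psi(x,\theta)\,P(dx).
\]
Then $\theta_0=(\mu_0,\Sigma_0^{1/2},\rho_0)$ is a zero of $\Lambda$.

For distributions with a density, Theorems 5.1 and 5.2 of \cite{CL} read as
follows. Assume that the MCD functional is unique, that
$P(E(\mu_0,\Sigma_0,\rho_0+\eps))>\gamma$ for all $\eps>0$, and that
$\Lambda'(\theta_0)$ exists and is non-singular. Then the MCD estimator
$\widehat\theta_n$, and also the MCD functional at the empirical measure $P_n$,
satisfy
\begin{equation}\label{eq:exp}
\sqrt n(\widehat\theta_n-\theta_0)=-\Lambda'(\theta_0)^{-1}Z_n+o_{\mathbb P}(1),
\qquad Z_n=\frac1{\sqrt n}\sum_{i=1}^n\Psi(X_i,\theta_0),
\end{equation}
and the influence function is
\begin{equation}\label{eq:IF}
\operatorname{IF}(x)=-\Lambda'(\theta_0)^{-1}\Psi(x,\theta_0),\qquad x\notin\partial E_0 .
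\end{equation}

Our assumption on the density is
\begin{equation}\label{eq:C}
W=f^{-1/(k+2)}:\R^k\to(0,\infty]\quad\text{is convex and lower semicontinuous.}
\end{equation}
Semicontinuity only selects a version of $f$. In Borell's classification
\cite{Bo}, these are the densities of the $s$-concave distributions with
$s\ge-1/2$. Such a density is bounded, its support $K$ is convex, and it is
positive and continuous on the interior $K^\circ$. Define
\[
\gamma_*=\sup\bigl(\{0\}\cup\{P(E):E\text{ is an ellipsoid on which $f$ is constant}\}\bigr).
\]
By convexity, an ellipsoid on which $f$ is a positive constant consists of
modes of $f$. So $\gamma_*=0$ unless the set of modes has an interior point.

Under \eqref{eq:C}, the function $r\mapsto P(E(m,\Sigma,r))$ is strictly
increasing as long as its values lie in $(0,1)$. Hence each pair
$\zeta=(m,\Sigma)$ determines one ellipsoid $E(\zeta)=E(m,\Sigma,r)$ of mass
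$\gamma$, and $r$ is continuous in $\zeta$. The population concentration step
is the continuous map
\[
\cC(\zeta)=\bigl(T(\one_{E(\zeta)}),C(\one_{E(\zeta)})\bigr).
\]
Its fixed points correspond one-to-one to the zeros of $\Lambda$.

\subsection{Examples}

Every log-concave density satisfies \eqref{eq:C}. This covers the independent
component model $X=AZ+\mu$ with arbitrary log-concave components, which may be
skewed and need not have the same distribution. It also covers skew-normal
distributions and Dirichlet distributions with parameters at least one. For the
uniform distribution on a convex body, $\gamma_*$ is the fraction of the volume
taken by the largest inscribed ellipsoid.

Heavy-tailed examples are the multivariate Student distributions with $\nu\ge2$
degrees of freedom, and the Pareto densities proportional to
$(1+x_1+\dots+x_k)^{-k-\nu}$ on the positive orthant, with $\nu\ge2$. The class
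is closed under affine transformations and under conditioning on convex sets of
positive probability.

\section{A variance inequality on the sphere}\label{sec:ineq}

Let $B$ be the closed unit ball and $\omega(x)=(1-|x|^2)/2$. Integrals over
$\partial B$ are with respect to surface measure, or counting measure if $k=1$.
For scalar or vector valued $g$, put
\[
\av{g}_j=\frac1{j!}\int_B g\,\omega^jf\,dx,\qquad
\Var_j(g)=\min_c\av{|g-c|^2}_j,\qquad
\Var_\partial(g)=\min_c\int_{\partial B}|g-c|^2f .
\]
We write $DY$ for the Jacobian matrix of a vector field $Y$, and
$|A|^2=\Tr(A^\top A)$. In this section $f$ is a bounded function that satisfies
\eqref{eq:C} and $\av1_0>0$. The first result is a weighted Poincar\'e
inequality with an additional term.

\begin{proposition}\label{prop:div}
For every smooth vector field $Y$ on $B$,
\[
\Var_0(Y)+\frac{\Var_1(\dv Y)}{k+2}\le\av{|DY|^2}_1 .
\]
\end{proposition}

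The additional term is exactly what is needed to compensate for the lack of
log-concavity in the next theorem.

\begin{theorem}\label{th:ineq}
Suppose that $\av x_0=0$. Then for every smooth function $h$ on $B$,
\begin{equation}\label{eq:ineq}
\Var_\partial(h)\le\av{|\nabla h|^2}_0-\tfrac12\Var_0(\nabla h).
\end{equation}
Suppose in addition that $\av{xx^\top}_0$ is a multiple of $I$ and that $f$ is
not constant on $B$. Then for all symmetric $A$ and all $b\in\R^k$ with
$(A,b)\ne(0,0)$,
\begin{equation}\label{eq:strict}
\Var_\partial(x^\top Ax+b\cdot x)<\av{2|Ax|^2+|b|^2}_0 .
\end{equation}
\end{theorem}

For constant $f$ and $\Tr A=0$ the two sides of \eqref{eq:strict} are equal, so
the constants are optimal. The two moment conditions hold at every zero of
$\Lambda$, once its ellipsoid has been mapped onto $B$.

\section{Uniqueness of the MCD functional}\label{sec:unique}

Inequality \eqref{eq:strict} implies that every fixed point of $\cC$ is
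attracting. Because the parameter space is connected, there is then room for
only one. The function $\Lambda$ need not be differentiable, since part of
$\partial E_0$ may lie in $\partial K$. This is excluded by the condition
\begin{equation}\label{eq:R}
f=0\quad\text{almost everywhere on }\partial E_0\cap\partial K,
\end{equation}
with respect to surface measure.

\begin{theorem}\label{th:unique}
Let $f$ satisfy \eqref{eq:C}.
\begin{enumerate}
\item[(i)] If $\gamma>\gamma_*$, then $\Lambda$ has exactly one zero $\theta_0$,
the MCD functional $(\mu_0,\Sigma_0)$ is unique, and
$\cC^j(\zeta)\to(\mu_0,\Sigma_0)$ at a geometric rate for every $\zeta$.
Furthermore,
\begin{equation}\label{eq:L}
\Lambda(\theta_0+\eta)=L(\eta)+o(|\eta|),\qquad\eta\to0,
\end{equation}
where $L$ is a positively homogeneous bi-Lipschitz bijection. The map $L$ is
linear if and only if \eqref{eq:R} holds.
\item[(ii)] If $\gamma\le\gamma_*$, then there is no MCD functional at which
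$\Lambda$ has a non-singular derivative. If $\gamma<\gamma_*$, the MCD
functional is not unique.
\end{enumerate}
\end{theorem}

Condition \eqref{eq:R} is automatic if $f$ is continuous, or if $k\ge2$ and $K$
is a polyhedron. For $k\ge2$ it can fail for at most countably many
$\gamma>\gamma_*$. Indeed, the boundaries of two different ellipsoids meet in a
set of area zero, and the area of $\partial K$ is $\sigma$-finite.

Assumption \eqref{eq:C} cannot be replaced by unimodality.

\begin{proposition}\label{prop:counter}
For every $k\ge2$ there are a bounded density with convex level sets $\{f>t\}$
and a level $\gamma\in(\gamma_*,1)$ such that the MCD functional is not unique.
\end{proposition}

Uniqueness also fails in the full class of independent component models
described in \cite[Section 2.1]{CL}. Let $k\ge2$ and $p^k<\gamma\le p<1$. Take
independent components that are uniform on $[-\eps,\eps]$ with probability $p$
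and uniform on $[-1,1]$ otherwise. By symmetry, a unique MCD functional would
come from the centered ball of mass $\gamma$. Since $\gamma>p^k$, its
determinant stays bounded away from zero as $\eps\downarrow0$. But
$\phi=\one_{\{|x_1|\le\eps\}}$ gives a determinant of at most $\eps^2$.

\section{Asymptotic normality and influence function}\label{sec:an}

For a subsample $S$ of size $h_n$, let $d_S$ be the Mahalanobis distance
determined by $\widehat T_n(S)$ and $\widehat C_n(S)$. We call $S$ \emph{stable}
if $d_S(X_i)\le d_S(X_j)$ whenever $X_i\in S$ and $X_j\notin S$, and we put
\[
\widehat\theta_n(S)=\Bigl(\widehat T_n(S),\ \widehat C_n(S)^{1/2},\
\max_{X_i\in S}d_S(X_i)\Bigr).
\]
Every MCD subsample is stable \cite[Proposition 4.2]{CL}. From any starting
value, concentration steps reach a stable subsample after finitely many
iterations \cite{RV}. The following is our main result.

\begin{theorem}\label{th:main}
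Let $f$ satisfy \eqref{eq:C} and let $\gamma_*<\gamma<1$. With $L$ as in
\eqref{eq:L} and $Z_n$ as in \eqref{eq:exp},
\[
\max_{S\text{ stable}}\bigl|\sqrt n\,(\widehat\theta_n(S)-\theta_0)-L^{-1}(-Z_n)\bigr|
\to0\quad\text{in probability.}
\]
Hence, for any choice of stable subsamples $S_n$, the sequence
$\sqrt n(\widehat\theta_n(S_n)-\theta_0)$ converges in distribution to
$L^{-1}(Z)$. Here $Z$ is centered normal with the covariance matrix $M$ of
$\Psi(X_1,\theta_0)$.
\end{theorem}

Under \eqref{eq:R} we have $L=\Lambda'(\theta_0)$. Combining Theorems
\ref{th:unique} and \ref{th:main} with the results of \cite{CL} quoted in
Section \ref{sec:def} gives the following.

\begin{corollary}
Let $f$ satisfy \eqref{eq:C}. The hypotheses of \cite[Theorem 5.1]{CL} hold if
and only if $\gamma>\gamma_*$ and \eqref{eq:R} holds. In that case the influence
function is given by \eqref{eq:IF}, and \eqref{eq:exp} holds uniformly over all
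stable subsamples, with limit law $N(0,L^{-1}M(L^{-1})^\top)$. In particular,
this is so for every $\gamma\in(0,1)$ if $f$ is continuous, log-concave and has
a single mode.
\end{corollary}

Under symmetry, convex level sets are enough and the tails are unrestricted.
Let $\mathcal G$ be a group of orthogonal matrices whose only invariant
polynomials of degree at most two are $a+c|x|^2$. Examples are the full
orthogonal group, which gives the elliptical model of \cite{BDJ,CL2}, the signed
permutations, which are the symmetries in \cite{TT}, and the symmetries of a
regular simplex.

\begin{theorem}\label{th:sym}
Let $f$ be a $\mathcal G$-invariant density with convex level sets $\{f>t\}$,
and let $B_0$ be the centered ball of mass $\gamma$. Suppose that $f$ is not
almost everywhere constant on $B_0$. Then the MCD functional is unique and
$E_0=B_0$. If moreover $f$ is bounded near $\partial B_0$ and continuous at
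almost every point of $\partial B_0$, then $\Lambda'(\theta_0)$ exists and is
non-singular, and \eqref{eq:exp} and \eqref{eq:IF} hold.
\end{theorem}

\appendix
\section{Appendix}

\subsection{Proofs of the variance inequalities (Section \ref{sec:ineq})}

Call $f$ \emph{smooth} if $W$ is finite and $C^\infty$. Every $f$ considered in
Section \ref{sec:ineq} is a bounded pointwise limit of smooth functions $f_n$
that satisfy \eqref{eq:C}. To obtain these, mollify the convex $n$-Lipschitz
function $\inf_y\{W(y)+n|x-y|\}$ at scale $n^{-2}$. By convexity, $f_n\to f$
uniformly on compact subsets of $K^\circ$. By dominated convergence, integrals
of fixed continuous functions over $B$ and over $\partial B$ converge.

For smooth $f$ put $V=-\log f$. Convexity of $W$ gives
\begin{equation}\label{eq:curv}
\nabla^2V(F,F)\ge-\frac{(F\cdot\nabla V)^2}{k+2},\qquad F\in\R^k .
\end{equation}
For a smooth function $U$ and a smooth vector field $F$, write
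$\dv_UF=\dv F-F\cdot\nabla U$. Direct differentiation yields Bochner's identity
\begin{equation}\label{eq:boch}
\dv_U\bigl((F\cdot\nabla)F\bigr)-F\cdot\nabla(\dv_UF)=\Tr\bigl((DF)^2\bigr)+\nabla^2U(F,F).
\end{equation}
We will use the standard fact that a uniformly elliptic equation in divergence
form on $B$, with smooth coefficients and compatible smooth conormal data, has
a solution that is smooth up to the boundary.

In the next lemma and in the proof of Proposition \ref{prop:div}, we replace
$\omega$ by $\omega+\eps$ with $\eps>0$, also in $\av\cdot_j$ and $\Var_j$.

\begin{lemma}\label{lem:boch}
Let $f$ be smooth, let $p\in\{2,3\}$, and let $J$ be a constant positive
definite matrix. For every smooth $g$ there is a smooth field $F=J\nabla v$
such that
\[
\Var_{p-2}(g)=\av{F\cdot\nabla g}_{p-1}
\ge\av{|F|^2}_{p-1}+\Bigl\langle\Tr\bigl((DF)^2\bigr)-\frac{(\dv F)^2}{k+3-p}\Bigr\rangle_p .
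\]
\end{lemma}

\begin{proof}
We may assume that $\av g_{p-2}=0$. Solve
\[
\dv(\omega^{p-1}fF)=-(p-1)g\,\omega^{p-2}f\ \text{ in }B,\qquad
x\cdot F=0\ \text{ on }\partial B .
\]
Multiplying by $g$ and integrating gives the stated equality. With $d=\dv_VF$
and $a=x\cdot F/\omega$, the equation reads $g/\omega=a-d/(p-1)$.

Take $U=V-p\log\omega$ and integrate \eqref{eq:boch} against $e^{-U}$. As $F$ is
tangent to $\partial B$, we have $x\cdot(F\cdot\nabla)F=-|F|^2\le0$ there.
Therefore
\[
\int_B(\dv_UF)^2e^{-U}\ge\int_B\bigl[\Tr((DF)^2)+\nabla^2U(F,F)\bigr]e^{-U}.
\]
Here $\dv_UF=d-pa$ and $\nabla^2U(F,F)=\nabla^2V(F,F)+p|F|^2/\omega+pa^2$.
Moreover,
\[
(d-pa)^2-pa^2=p(p-1)\frac{g^2}{\omega^2}-\frac{d^2}{p-1}.
\]
After division by $p!$ we obtain
\[
\av{g^2}_{p-2}\ge\av{|F|^2}_{p-1}
+\Bigl\langle\Tr((DF)^2)+\nabla^2V(F,F)+\frac{d^2}{p-1}\Bigr\rangle_p .
\]
Since $F\cdot\nabla V=\dv F-d$, the lemma follows from \eqref{eq:curv} and
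\[
\frac{(\dv F-d)^2}{k+2}\le\frac{(\dv F)^2}{k+3-p}+\frac{d^2}{p-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:div}]
It suffices to treat smooth $f$ and $\eps>0$, because for fixed $Y$ both sides
pass to the limit. First apply Lemma \ref{lem:boch} with $p=3$ and $J=I$. Then
$DF$ is symmetric, so the last term in the lemma is nonnegative. The
Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:P3}
\Var_1(g)\le\av{|\nabla g|^2}_2\qquad\text{for all smooth }g .
\end{equation}

Next fix $\delta>0$ and an index $i$. Apply the lemma with $p=2$, $g=Y_i$, and
$J$ diagonal with $J_{ii}=\delta$ and $J_{ll}=1$ for $l\ne i$. Call the
resulting field $F=F^{(i)}$, and let $\tau_i$ be its $i$th component. We have
\[
\Tr((DF)^2)=\sum_{j,l}J_{jj}J_{ll}(\partial_j\partial_lv)^2
\ge\sum_l(\partial_lF_l)^2+\frac2\delta\sum_{l\ne i}(\partial_l\tau_i)^2,
\]
and by Cauchy--Schwarz,
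\[
\frac{(\dv F)^2}{k+1}\le\frac12(\partial_i\tau_i)^2+\sum_{l\ne i}(\partial_lF_l)^2 .
\]
So with
$S_i=\frac12(\partial_i\tau_i)^2+\frac2\delta\sum_{l\ne i}(\partial_l\tau_i)^2$,
the lemma gives
\[
\av{|\nabla Y_i|^2}_1-\Var_0(Y_i)
=\av{|\nabla Y_i|^2-2F^{(i)}\cdot\nabla Y_i}_1+\Var_0(Y_i)
\ge\av{|\nabla Y_i-F^{(i)}|^2}_1+\av{S_i}_2 .
\]
Put $\tau=\sum_i\tau_i$. Two more applications of Cauchy--Schwarz yield
\[
\sum_i|\nabla Y_i-F^{(i)}|^2\ge\frac{(\dv Y-\tau)^2}{k},\qquad
\sum_iS_i\ge\frac{|\nabla\tau|^2}{2+k\delta}.
\]
For the second bound, write
$\partial_l\tau=\partial_l\tau_l+\sum_{i\ne l}\partial_l\tau_i$. Summing over
$i$ and using \eqref{eq:P3}, we find
\[
\av{|DY|^2}_1-\Var_0(Y)\ge\frac{\Var_1(\dv Y-\tau)}{k}+\frac{\Var_1(\tau)}{2+k\delta}
\ge\frac{\Var_1(\dv Y)}{k+2+k\delta}.
\]
Now let $\delta\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ineq}]
Normalize so that $\av1_0=1$, and put $R=\av1_1$.

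\emph{Step 1: smooth $f$.} In this step $m=\av x_0$ need not vanish. Let $c$ be
the minimizer in the definition of $\Var_\partial(h)$, and let $Y=\nabla v$
solve
\[
\dv(fY)=0\ \text{ in }B,\qquad x\cdot Y=h-c\ \text{ on }\partial B .
\]
The divergence theorem gives, for every smooth $\varphi$,
\begin{equation}\label{eq:weak}
\Var_\partial(h)=\av{Y\cdot\nabla h}_0,\qquad\av{Y\cdot\nabla(\omega\varphi)}_0=0 .
\end{equation}
In particular $\av{x\cdot Y}_0=0$. Integrate \eqref{eq:boch}, with $U=V$ and
$F=Y$, against $\omega f$. This gives
\[
\av{|DY|^2+\nabla^2V(Y,Y)}_1=\av{x\cdot(Y\cdot\nabla)Y}_0
=\av{Y\cdot\nabla(x\cdot Y)-|Y|^2}_0=\Var_\partial(h)-\av{|Y|^2}_0 .
\]
Since $Y\cdot\nabla V=\dv Y$, it follows from \eqref{eq:curv} that
\begin{equation}\label{eq:Q}
\Var_\partial(h)\ge\av{|Y|^2}_0+Q,\qquad
Q=\Bigl\langle|DY|^2-\frac{(\dv Y)^2}{k+2}\Bigr\rangle_1\ge\frac2{k+2}\av{|DY|^2}_1 .
\end{equation}
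Together with \eqref{eq:weak}, this shows that
$\av{|Y|^2}_0\le\av{|\nabla h|^2}_0$.

By Proposition \ref{prop:div}, the quadratic form
\[
\mathcal D(F,F)=\av{|DF|^2}_1-\Var_0(F)-\frac{\Var_1(\dv F)}{k+2}
\]
is nonnegative. Put $t=\av{\dv Y}_1$ and $e=m\cdot\av Y_0$. For the identity
field $x$ we have $\mathcal D(x,x)\le kR$. Because $\av{x\cdot Y}_0=0$, we also
have $\mathcal D(Y,x)=t+e$. Hence $\mathcal D(Y,Y)\ge(t+e)^2/(kR)$. Using
$t^2/(k+2)\le(t+e)^2/k+e^2/2$, we conclude that
\begin{equation}\label{eq:Qlow}
Q-\Var_0(Y)=\mathcal D(Y,Y)-\frac{t^2}{(k+2)R}\ge-\frac{e^2}{2R}.
\end{equation}
Finally, \eqref{eq:weak} and \eqref{eq:Q} imply
$\Var_\partial(h)\le2\av{Y\cdot\nabla h}_0-\av{|Y|^2}_0-Q$. Completing squares,
this becomes
\begin{equation}\label{eq:deficit}
\begin{split}
\av{|\nabla h|^2}_0-\tfrac12\Var_0(\nabla h)-\Var_\partial(h)
\ge{}&2\Var_0(Y-\tfrac12\nabla h)+|\av{Y-\nabla h}_0|^2\\
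&+\bigl(Q-\Var_0(Y)\bigr).
\end{split}
\end{equation}

\emph{Step 2: general $f$.} Apply Step 1 to normalized smooth approximations
$f_n$, which gives $Y_n$, $Q_n$, $m_n$, $e_n$ and $R_n$. We have $m_n\to0$ and
$R_n\to R>0$, and $\int_B|Y_n|^2f_n$ is bounded. So $e_n\to0$, and
\eqref{eq:ineq} follows from \eqref{eq:Qlow} and \eqref{eq:deficit}.

\emph{Step 3: strict inequality.} Let $\av{xx^\top}_0=\alpha^2I$ and
$h=x^\top Ax+b\cdot x$. The right-hand side of \eqref{eq:ineq} is then
$2\alpha^2|A|^2+|b|^2$. Removing the trace part of $A$ does not change
$\Var_\partial(h)$, and it lowers $|A|$ strictly unless $\Tr A=0$. So we may
assume that $\Tr A=0$.

Suppose that equality holds in \eqref{eq:ineq}. Then all three terms on the
right of \eqref{eq:deficit} tend to zero, so that
\[
\int_B|Y_n-Ax-b|^2f_n\to0,\qquad Q_n\to\alpha^2|A|^2 .
\]
We claim that $R\le\alpha^2$. If $A=0$, take $\varphi=b\cdot x$ in
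\eqref{eq:weak} and pass to the limit, which gives $(R-\alpha^2)|b|^2=0$. If
$A\ne0$, let $O$ be an open set with compact closure in $B^\circ\cap K^\circ$.
Then $Y_n\to Ax+b$ in $L^2(O)$, and $DY_n$ is bounded in $L^2(O)$ by
\eqref{eq:Q}. Hence $DY_n\to A$ weakly in $L^2(O)$. The integrand of $Q$ is a
positive definite quadratic form in $DY$, whose value at $A$ is $|A|^2$. By weak
lower semicontinuity, $|A|^2\int_O\omega f\le\alpha^2|A|^2$. Letting $O$
increase proves the claim.

Proposition \ref{prop:div} implies that the form
$\av{|\nabla\varphi|^2}_1-\Var_0(\varphi)$ is nonnegative. Its value at
$\varphi=x_i$ is $R-\alpha^2\le0$, so $x_i$ lies in its kernel. This means that
$\av{\partial_i\varphi}_1=\av{x_i\varphi}_0$ for all smooth $\varphi$. In the
sense of distributions, $\partial_i(\omega f)=f\,\partial_i\omega$, and so
$\partial_if=0$ in $B^\circ$ for every $i$. Thus $f$ is almost everywhere
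constant on $B$, and by \eqref{eq:C} it is constant on $B$. This is a
contradiction.
\end{proof}

\subsection{Proofs of uniqueness (Section \ref{sec:unique})}

Let $\cQ$ be the space of polynomials of degree at most two, with some fixed
norm $|\cdot|$. The map
\[
\theta=(m,G,r)\mapsto u_\theta(x)=r^2-|G^{-1}(x-m)|^2
\]
is a diffeomorphism onto an open subset of $\cQ$. For $u=u_\theta$, let
$N_u=N(m,G^2)$. This is the normal law with density proportional to $e^{u/2}$.
Define a linear functional $\Phi(u)$ on $\cQ$ by
\[
\Phi(u)[g]=\int_{\{u\ge0\}}g\,dP-\gamma\int g\,dN_u .
\]
The components of $\Lambda(\theta)$ are the values of $\Phi(u_\theta)$ on the
distinct entries of $(z,zz^\top-I,1)$. These form a basis of $\cQ$ that depends
smoothly on $\theta$. So near a zero we may study $\Phi$ instead of $\Lambda$.

Since $\Phi$ is affine equivariant, we may assume that a given zero $\theta_0$
has ellipsoid $B$ and pair $\zeta_0=(0,\alpha^2I)$. Then
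$u_0=(1-|x|^2)/\alpha^2$ and $N=N_{u_0}=N(0,\alpha^2I)$. For
$h=x^\top Ax+b\cdot x+c$, put
\[
\|h\|^2=\Var_N(h)=\alpha^2\bigl(2\alpha^2|A|^2+|b|^2\bigr).
\]
Because $\av1_0=\gamma$ and $\av{xx^\top}_0=\gamma\alpha^2I$, compactness shows
that \eqref{eq:strict} is equivalent to the existence of $\kappa<1$ such that
\begin{equation}\label{eq:kappa}
\alpha^2\Var_\partial(h)\le\kappa\gamma\|h\|^2\qquad\text{for all }h\in\cQ .
\end{equation}

\begin{lemma}\label{lem:local}
Let $\theta_0$ be a zero of $\Lambda$, normalized as above, and let $f$ be
bounded near $\partial B$. Suppose that, for almost every $x\in\partial B$,
$f(tx)\to f(x)$ as $t\uparrow1$ and $f(tx)\to f^+(x)\le f(x)$ as
$t\downarrow1$. Suppose also that $\int_{\partial B}f^+>0$.
\begin{enumerate}
\item[(i)] Expansion \eqref{eq:L} holds with a positively homogeneous map $L$,
which is linear if and only if $f^+=f$ almost everywhere on $\partial B$.
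\item[(ii)] If \eqref{eq:kappa} holds, then $L$ is a bi-Lipschitz bijection.
\item[(iii)] If \eqref{eq:C} and \eqref{eq:kappa} hold, then
$\cC^j(\zeta)\to\zeta_0$ at a geometric rate for all $\zeta$ near $\zeta_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In the direction $x\in\partial B$, the set $\{u_0+h\ge0\}$ has radius
$1+\alpha^2h(x)/2+O(|h|^2)$. Polar coordinates and dominated convergence give
\begin{equation}\label{eq:shell}
\int_{\{u_0+h\ge0\}}g\,dP=\int_Bg\,dP
+\frac{\alpha^2}2\int_{\partial B}g\,(h_+f^+-h_-f)+o(|h|),
\end{equation}
where $h_\pm=\max(\pm h,0)$. The derivative of $u\mapsto\int g\,dN_u$ at $u_0$
in the direction $h$ is $\frac12\Cov_N(g,h)$. Hence $\Phi(u_0+h)=H(h)+o(|h|)$,
with
\begin{equation}\label{eq:H}
H(h)[g]=\frac{\alpha^2}2\int_{\partial B}g\,(h_+f^+-h_-f)-\frac\gamma2\Cov_N(g,h).
\end{equation}
This gives \eqref{eq:L}, where $L$ equals $H$ up to linear isomorphisms on both
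sides. If $f^+=f$ almost everywhere, $H$ is linear. Otherwise
$H(1)[1]+H(-1)[1]\ne0$.

(ii) For measurable $w$ with $f^+\le w\le f$, define a linear map $H_w$ by
\[
H_w(h)[g]=\frac{\alpha^2}2\int_{\partial B}ghw-\frac\gamma2\Cov_N(g,h).
\]
Suppose that $H_w(h)=0$. Taking $g=1$ gives $\int_{\partial B}hw=0$, so that
$\int_{\partial B}h^2w\le\Var_\partial(h)$. Taking $g=h$ and using
\eqref{eq:kappa} then gives $\|h\|=0$. So $h$ is constant, and
$\int_{\partial B}hw=0$ forces $h=0$. Thus every $H_w$ is invertible. The
admissible $w$ form a weak$^*$ compact set, so the maps $H_w$ and their
inverses are uniformly bounded.

The difference quotients of $y\mapsto y_+f^+-y_-f$ lie between $f^+$ and $f$.
Therefore $H(h_1)-H(h_2)=H_w(h_1-h_2)$ for some admissible $w$, and $H$ is
bi-Lipschitz. Its image is closed, and it is open by invariance of domain. So
$H$ is onto.

(iii) For $\zeta=(m,\Sigma)$ near $\zeta_0$, let $u_0+h$ be the polynomial that
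belongs to $m$, $\Sigma$ and the radius of $E(\zeta)$. Let $u_0+\tilde h$ belong
to $\cC(\zeta)$ in the same way. Then $h\to0$ as $\zeta\to\zeta_0$, and $\|h\|$
is comparable to $|\zeta-\zeta_0|$. By the definition of $\cC$,
\[
\int_{\{u_0+h\ge0\}}g\,dP=\gamma\int g\,dN_{u_0+\tilde h}\qquad\text{for all }g\in\cQ .
\]
By \eqref{eq:shell} this implies $\|\tilde h\|=O(|h|)$ and, uniformly for $g$
in bounded sets,
\begin{equation}\label{eq:step}
\gamma\Cov_N(g,\tilde h)=\alpha^2\int_{\partial B}ghw+o(|h|).
\end{equation}
Here $w=f^+$ where $h>0$, and $w=f$ elsewhere. Taking $g=1$ gives
$\int_{\partial B}hw=o(|h|)$. This controls the constant term of $h$, so that
$|h|=O(\|h\|)$. If $\|\tilde h\|>0$, take $g=(\tilde h-c)/\|\tilde h\|$, with
$c$ such that $\int_{\partial B}gw=0$. Then \eqref{eq:step}, Cauchy--Schwarz
and \eqref{eq:kappa} give
\[
\gamma\|\tilde h\|\le\alpha^2\Var_\partial(g)^{1/2}\Var_\partial(h)^{1/2}+o(\|h\|)
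\le(\kappa+o(1))\gamma\|h\| .
\]
Since $\kappa<1$, this proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:unique}]
Consider any zero of $\Lambda$, normalized as above. The origin is the mean of
$P$ restricted to $B$, so it lies in $K^\circ$. A lower semicontinuous convex
function is continuous along segments that start in the interior of its domain.
Hence the radial limits in Lemma \ref{lem:local} exist, with
$f^+=f\one_{K^\circ}$. Since $\gamma<1$, the set $K^\circ$ meets $\partial B$,
so $\int_{\partial B}f^+>0$. The lemma therefore applies, and $f^+=f$ almost
everywhere is the same as \eqref{eq:R}.

(i) If $\gamma>\gamma_*$, then $f$ is not constant on $B$, and Theorem
\ref{th:ineq} gives \eqref{eq:kappa}. By Lemma \ref{lem:local}, the assertions
about $L$ hold at every zero, and every fixed point of $\cC$ attracts a
neighborhood of itself.

We recall the descent argument of \cite{RV}. Let
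$\zeta=(m,\Sigma)=(T(\phi),C(\phi))$ be a trimmed pair and let
$\cC(\zeta)=(\tilde m,\tilde\Sigma)$. The average of
$(x-m)^\top\Sigma^{-1}(x-m)$ with respect to $\phi\,dP$ is $k$, and its average
over $E(\zeta)$ is not larger. Thus
\[
\Tr(\Sigma^{-1}\tilde\Sigma)+(\tilde m-m)^\top\Sigma^{-1}(\tilde m-m)\le k .
\]
By the inequality of arithmetic and geometric means,
$\det\tilde\Sigma\le\det\Sigma$, with equality only if $\cC(\zeta)=\zeta$.

By \cite[Lemma A.1]{CL}, trimmed pairs with bounded determinant lie in a compact
subset of the parameter space. So for arbitrary $\zeta$, the orbit
$\cC^j(\zeta)$ has a cluster point $\zeta^*$. Then $\cC(\zeta^*)$ is a trimmed
pair and also a cluster point. Since the determinants along the orbit converge,
$\cC(\zeta^*)$ and $\cC^2(\zeta^*)$ have the same determinant. Hence
$\cC(\zeta^*)$ is a fixed point. It is attracting, so the whole orbit converges
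to it, at a geometric rate.

The basins of attraction of the fixed points are open and disjoint, and we have
just seen that they cover the space of all pairs $(m,\Sigma)$. That space is
connected, so there is exactly one fixed point. By the descent argument, every
other trimmed pair has a strictly larger determinant.

(ii) Every trimmed distribution has a density bounded by $(\max f)/\gamma$.
Among all densities with this bound, the covariance determinant is minimal
exactly for the uniform densities on ellipsoids of volume $\gamma/\max f$. This
follows by applying the descent argument to Lebesgue measure. If
$\gamma\le\gamma_*$, such ellipsoids fit inside the compact set of modes, and
they give precisely the MCD functionals. If $\gamma<\gamma_*$, there are
infinitely many of them.

Normalize one of them to $B$, on which $f$ is then constant. If \eqref{eq:R}
fails, $L$ is not linear, so $\Lambda$ is not differentiable. If \eqref{eq:R}
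holds, then $\int_{\partial B}x_1^2f=\gamma$, and \eqref{eq:H} together with
parity gives $H(x_1)=0$. So the derivative is singular.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:counter}]
Let $P^0$ be uniform on a regular simplex $\Delta$ centered at the origin. Let
$B_0$ be a centered ball with radius strictly between the inradius and the
circumradius. Then $q=P^0(B_0)\in(\gamma_*(P^0),1)$. By symmetry, $B_0$ gives a
fixed point $\zeta_0=(0,\Sigma_0)$ of $\cC$ at $(P^0,q)$. By Theorem
\ref{th:unique}, it is the only fixed point and it is the MCD functional.

Let $\Delta_1\subset\Delta$ be a homothetic copy of $\Delta$ at a vertex. Take
it disjoint from $B_0$, and so small that every distribution on $\Delta_1$ has
covariance determinant less than $\det\Sigma_0$. Let $P^1$ be uniform on
$\Delta_1$, and put
\[
P^p=(1-p)P^0+pP^1,\qquad\gamma_p=(1-p)q,\qquad0\le p\le p_1=\frac q{1+q}.
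\]
The density of $P^p$ has convex level sets. On a small open neighborhood $O$ of
$\zeta_0$, the ellipsoids $E(\zeta)$ of $(P^0,q)$ miss $\Delta_1$. There the
concentration steps at $(P^p,\gamma_p)$ and at $(P^0,q)$ coincide. So for every
$p$, the only possible MCD functional in $O$ is $\zeta_0$.

The functions $\phi:\Delta\to[0,1]$ form a weak$^*$ compact set, the density of
$P^p$ is continuous in $p$, and the mass constraint has slack at $\phi=1$.
Hence the minimal determinant is continuous in $p$, and limits of MCD
functionals are MCD functionals. It follows that the sets
\[
I_1=\{p:\zeta_0\text{ is an MCD functional}\},\qquad
I_2=\{p:\text{some MCD functional lies outside }O\}
\]
are closed. They cover $[0,p_1]$. We have $0\in I_1$, and $p_1\in I_2$ because
$P^{p_1}(\Delta_1)\ge\gamma_{p_1}$. So some $p$ belongs to both sets, and for
this $p$ the functional is not unique.

Finally, $p\in I_1$ forces $P^p(\Delta_1)<\gamma_p$. Any ellipsoid in
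$\Delta\setminus\Delta_1$ has mass at most $(1-p)\gamma_*(P^0)<\gamma_p$. Hence
$\gamma_p>\gamma_*(P^p)$.
\end{proof}

\subsection{Proofs of asymptotic normality (Section \ref{sec:an})}

Stable subsamples need not have a small determinant, so compactness requires a
separate argument. It uses no moment condition.

\begin{lemma}\label{lem:compact}
Let $P$ have a density. There is a compact subset of the parameter space that,
with probability one, contains $\widehat\theta_n(S)$ for all sufficiently large
$n$ and all stable $S$.
\end{lemma}

\begin{proof}
Let $\nu\le P_n/\gamma$ be the uniform distribution on $S$, and let $r$ be the
largest value of $d_S$ on $S$. By \cite[Proposition 3.1]{CL}, the eigenvalues of
$\widehat C_n(S)$ are eventually at least some $\lambda_0>0$, uniformly in $S$.
Since $\int d_S^2\,d\nu=k$, we have $r\ge\sqrt k$.

Choose $a_1$ with $P(|x|>a_1)<\min(\gamma/2,1-\gamma)$. For large $n$ we have
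$\nu(|x|\le a_1)>1/2$, while $\nu(d_S^2\le2k)\ge1/2$. So some $x_0$ satisfies
$|x_0|\le a_1$ and $d_S(x_0)\le\sqrt{2k}$. It follows that
\[
d_S(x)\le r_1=\sqrt{2k}+2a_1/\sqrt{\lambda_0}\qquad\text{for }|x|\le a_1 .
\]
This ball eventually contains at least $h_n$ sample points, so stability gives
$r\le r_1$.

Let $\lambda$ be the largest eigenvalue of $\widehat C_n(S)$. Then $S$ has
diameter at most $2r_1\sqrt\lambda$. Choose $a_2$ with
$P(|x|>a_2)<\gamma/(8r_1^2)$. Writing the variance along the top eigenvector as
half the mean squared difference of two independent draws from $\nu$, we get
\[
\lambda\le2a_2^2+4r_1^2\lambda\,\nu(|x|>a_2)\le2a_2^2+\lambda/2
\]
for large $n$. Thus $\lambda\le4a_2^2$, and
$|\widehat T_n(S)|\le a_1+\sqrt{2k\lambda}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $S_n$ attain the maximum in the statement, and put
$\tilde\theta_n=\widehat\theta_n(S_n)$. Because $P$ has a density, almost surely
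no nonzero element of $\cQ$ vanishes at $\dim\cQ$ sample points. So the
ellipsoid of $\tilde\theta_n$ contains $S_n$ and a bounded number of further
sample points. Together with Lemma \ref{lem:compact}, this gives
\begin{equation}\label{eq:score}
\int\Psi(x,\tilde\theta_n)\,P_n(dx)=O(n^{-1})\quad\text{almost surely.}
\end{equation}

For $\theta$ in a compact set, the components of $\Psi(\cdot,\theta)$ are, up to
a constant, products of indicators of ellipsoids and elements of $\cQ$ that are
uniformly bounded on these ellipsoids. They therefore form a Donsker class
\cite[Sections 2.6 and 2.10]{VW}. Moreover, $\theta\mapsto\Psi(\cdot,\theta)$ is
continuous in $L^2(P)$. By \eqref{eq:score}, $\Lambda(\tilde\theta_n)\to0$ in
probability. Since $\Lambda$ is continuous and $\theta_0$ is its only zero,
$\tilde\theta_n\to\theta_0$ in probability.

Asymptotic equicontinuity now turns \eqref{eq:score} into
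$\Lambda(\tilde\theta_n)=-n^{-1/2}Z_n+o_{\mathbb P}(n^{-1/2})$. With
$\eta_n=\sqrt n(\tilde\theta_n-\theta_0)$, expansion \eqref{eq:L} and the
homogeneity of $L$ give
\[
L(\eta_n)=-Z_n+o_{\mathbb P}(1+|\eta_n|).
\]
Since $L^{-1}$ is Lipschitz, we first obtain $\eta_n=O_{\mathbb P}(1)$, and then
$\eta_n=L^{-1}(-Z_n)+o_{\mathbb P}(1)$. The last assertion follows from the
central limit theorem for $Z_n$ and the symmetry of $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sym}]
Rescale so that $B_0=B$. Let $K_t$ be the closure of $\{f>t\}$, for $t>0$. By
invariance, $K_t$ is empty, equal to $\{0\}$, or a convex body with the origin
in its interior. We consider only the last case, and let $P^t$ be uniform on
$K_t$. Then $f=\int\one_{K_t}\,dt$ almost everywhere, and
$f\le\int\one_{K_t}\,dt$ on $\partial B$. Since $f$ is not almost everywhere
constant on $B$, the set $\mathcal T=\{t:B\not\subset K_t\}$ has positive
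measure.

At every level, the centered ball of that mass gives a zero of $\Lambda$ for
$P^t$. The largest ellipsoid in $K_t$ is unique by John's theorem, so it is a
centered ball too. By Theorem \ref{th:unique} and the proof of its part (ii),
centered balls are therefore minimizing for $P^t$ at every level. The MCD
functional is unique at levels above $\gamma_*(P^t)$, and trivially at level
one.

Let $q(x)=(x-m)^\top J(x-m)$, with $J$ positive definite and $\det J=1$. Put
$\phi=\one_{\{q\le1\}}$ and $\beta=\int\phi\,dP^t$. Suppose that $\beta>0$, and
let $B_1$ be a centered ball with $P^t(B_1)=\beta$. With $C(\phi)$ computed at
$P^t$,
\[
\int q\phi\,dP^t\ge k\beta\,(\det C(\phi))^{1/k}\ge\int_{B_1}|x|^2\,dP^t .
\]
Consequently
\begin{equation}\label{eq:layer}
\int(1-q)_+\,dP^t\le\int_{B_1}(1-|x|^2)\,dP^t\le\int(1-|x|^2)_+\,dP^t .
\end{equation}
If $\beta=0$, the outer inequality is trivial and strict. If $t\in\mathcal T$
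and equality holds throughout \eqref{eq:layer}, then $\beta=P^t(B)$. This number
exceeds $\gamma_*(P^t)$ or equals one. By uniqueness, $T(\phi)=0$ and $C(\phi)$
is a multiple of $I$. Equality in $\int q\phi\,dP^t\ge k\beta(\det C(\phi))^{1/k}$
then forces $m=0$ and $J=I$.

Multiplying \eqref{eq:layer} by the volume of $K_t$ and integrating over $t$,
we find that $\int(1-q)_+\,dP\le\int(1-|x|^2)_+\,dP$, with equality only for
$q=|x|^2$. Now take any trimmed pair of $P$, with $\phi$ scaled so that
$\int\phi\,dP=\gamma$. Let $m=T(\phi)$ and let $J$ be proportional to
$C(\phi)^{-1}$. Then
\[
k\gamma(\det C(\phi))^{1/k}=\int q\phi\,dP\ge\gamma-\int(1-q)_+\,dP\ge\int_B|x|^2\,dP .
\]
Equality holds only for the pair that belongs to $B$. This proves uniqueness.

For the second statement, let $h=x^\top Ax+b\cdot x$ with $\Tr A=0$. By
invariance, $h$ has integral zero over $\partial B\cap K_t$. Theorem
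\ref{th:ineq}, applied to $\one_{K_t}$, therefore gives
\[
\int_{\partial B\cap K_t}h^2\le\int_{B\cap K_t}\bigl(2|Ax|^2+|b|^2\bigr)\,dx,
\]
with strict inequality if $t\in\mathcal T$ and $h\ne0$. Integration over $t$
yields \eqref{eq:strict} for $f$ when $\Tr A=0$. As in Step 3 of the proof of
Theorem \ref{th:ineq}, it then holds for all $A$, and \eqref{eq:kappa} follows.

Since $\gamma<1$, some $K_t$ has an interior point on $\partial B$. Hence
$\int_{\partial B}f>0$, and every larger centered ball has mass greater than
$\gamma$. Lemma \ref{lem:local} applies with $f^+=f$ and shows that
$\Lambda'(\theta_0)$ exists and is non-singular. The results of \cite{CL} quoted
in Section \ref{sec:def} now give \eqref{eq:exp} and \eqref{eq:IF}.
\end{proof}

\end{document}
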